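\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eop}{$\quad\Box$}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Quadratic Patch-Counts and Periods of Delone Sets}\bigskip\\
{\em Abstract}
\end{center}

Let $X\subset\RR^n$ be a Delone set with covering radius $R$, patch-counting function $N_X(T)$ and repetitivity function $M_X(T)$. Lagarias and Pleasants proved that $X$ is an ideal crystal if $N_X(T)<T/2R$, or $M_X(T)<T/3$, for one value of $T$.

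We show that if $N_X(T)\le(T/60R)^2$ for one value of $T$, then $X$ has $n-1$ independent periods. This proves the remaining case of their Period Conjecture. We also find the optimal asymptotic constant in every dimension $n\ge2$: a set with fewer periods has $N_X(T)\ge\theta T^2/R^2-O(T)$, where $\theta=2\pi/\sqrt{27}$. In the plane we obtain this constant in a criterion that uses a single radius.

For $M_X(T)$ we replace $1/3$ by the optimal value $1/2$, and we determine the optimal constants that force one period and $n-1$ periods.

\section{Introduction}

A discrete set with few kinds of local configuration tends to have translation symmetries. Lagarias and Pleasants \cite{LP} made this precise for full periodicity: a Delone set in $\RR^n$ whose patch-count falls below a certain linear function is an ideal crystal. Their Period Conjecture proposes that a patch-count below a small multiple of $T^{n-j+1}$ forces $j$ independent periods, their theorem being the case $j=n$. Cassaigne \cite{Ca} found counterexamples for $j=1$ and $n\ge3$, and their products with lattices rule out every $j\le n-2$. This paper proves the case $j=n-1$ and finds the best constant in it.

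Earlier results on this case concern arrays of symbols on $\ZZ^2$, where it is a weak form of Nivat's conjecture that an array with at most $km$ patterns on $k\times m$ rectangles has a period. Epifanio, Koskas and Mignosi \cite{EKM} obtained a period from the bound $km/144$, Quas and Zamboni \cite{QZ} from $km/16$, and Cyr and Kra \cite{CK} from $km/2$. Kari and Szabados \cite{KS} proved an asymptotically sharp version by means of annihilating polynomials. Herva and Kari \cite{HK} carried that method over to Delone sets. They showed that the indicator function of a Meyer set with $N_X(T)=o(T^n)$ is a finite sum of periodic functions, which does not by itself give a period of the set. Our results need no lattice, Meyer or repetitivity hypothesis.

For the repetitivity function, \cite{LP} placed the threshold for crystallinity between $\frac13T$ and $\frac12T$, and left a similar gap for the existence of one period. We close both gaps.

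The results are stated in \S2. The criterion for $n-1$ periods is proved in \S3 by elementary geometry. The optimal constants for $N_X(T)$ are obtained in \S4 and \S5 by a separate, algebraic method. Repetitivity is treated in \S6 and examples are given in \S7.

\section{Statements of results}

We write $B(x;T)$ and $\bar B(x;T)$ for open and closed Euclidean balls.

\begin{defi}
{\em A {\em Delone set} is a set $X\subset\RR^n$ with positive packing radius $r$ and finite covering radius $R$. Two points $x,y\in X$ have the same {\em $T$-type} if $(X-x)\cap B(0;T)=(X-y)\cap B(0;T)$. The number of $T$-types is $N_X(T)$.}
\end{defi}

\begin{defi}
{\em A {\em period} of $X$ is a vector $p$ with $X+p=X$. The {\em period rank} $\rk X$ is the dimension of the space spanned by the periods. We call $X$ an {\em ideal crystal} if $\rk X=n$ and {\em aperiodic} if $\rk X=0$.}
\end{defi}

The Period Conjecture for the pair $(n,j)$ asks for a constant $c=c_j(n,r,R)>0$ such that $\rk X\ge j$ whenever $N_X(T)<cT^{n-j+1}$ for all large $T$. For $j=n-1$ one radius suffices, and the constant depends on neither $n$ nor $r$.

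\begin{Theorem}\label{main}
Let $X$ be a Delone set in $\RR^n$, $n\ge2$, with covering radius $R$. If
\begin{equation}\label{hyp}
N_X(T)\le\Bigl(\frac{T}{60R}\Bigr)^2
\end{equation}
for some $T>0$, then $X$ has $n-1$ linearly independent periods.
\end{Theorem}

No faster growth rate forces even one period, since every $\RR^n$ contains aperiodic sets with $N_X(T)=O(T^2)$ (Theorem~\ref{ex2}). Thus the Period Conjecture holds precisely when $j\ge n-1$.

Our second result gives the best constants for large $T$. Put
$$\theta=\frac{2\pi}{\sqrt{27}}\approx1.2092,$$
the least density of a covering of the plane by equal discs \cite{Ke}.

\begin{Theorem}\label{asym}
For each Delone set $X$ in $\RR^n$ there is a constant $C=C(X)$ such that the following hold for all $T>0$.

(i) If $X$ is not an ideal crystal, then $N_X(T)\ge T/R-C$.

(ii) If $\rk X\le n-2$, then $N_X(T)\ge\theta\,T^2/R^2-CT$.
\end{Theorem}

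Part (i) asymptotically doubles the bound $T/2R$ of \cite[Theorem~2.1]{LP}. The examples of \cite[Theorem~6.2]{LP} show that its coefficient is optimal, a possibility raised there. The constant $\theta$ is optimal for every $n\ge2$ (Theorem~\ref{ex1}). In the plane we can remove the dependence of $C$ on $X$.

\begin{Theorem}\label{plane}
If a Delone set $X$ in $\RR^2$ satisfies
\begin{equation}\label{hyp2}
N_X(T)<\theta\Bigl(\frac TR-2\Bigr)^2
\end{equation}
for some $T>2R$, then $X$ has a non-zero period.
\end{Theorem}

We turn to repetitivity.

\begin{defi}
{\em $M_X(T)$ is the least $M$ such that every closed ball of radius $M$ contains a point of each $T$-type. The {\em packing-covering constant} $\kappa(n)$ is the infimum of $R/r$ over Delone sets in $\RR^n$.}
\end{defi}

It is known that $\kappa(1)=1$, $\kappa(2)=2/\sqrt3$ and $\kappa(n)\le2$; see \cite[\S7]{LP}.

\begin{Theorem}\label{rep}
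Let $X$ be a Delone set in $\RR^n$ and let $T>0$.

(i) If $M_X(T)<T/2$, then $X$ is an ideal crystal.

(ii) If $n\ge2$ and $M_X(T)<T/\sqrt3$, then $\rk X\ge n-1$.

(iii) If $M_X(T)<\kappa(n)T/2$, then $X$ has a non-zero period.

\noindent None of the three constants can be increased, in any dimension.
\end{Theorem}

Theorems 2.2 and 2.3 of \cite{LP} give (i) and (iii) with the constants $1/3$ and $\kappa(n)/(\kappa(n)+2)$.

Throughout, $f$ is the indicator function of $X$, and $\De_vg(z)=g(z+v)-g(z)$. A set is {\em locally finite} if its bounded subsets are finite.

\section{Quadratic Patch-Counts and Periods}

We begin with a standard fact; cf.\ \cite{La}.

\begin{Lemma}\label{flc}
Suppose that $N_X(T)<\infty$ for some $T>2R$. Then any two points $x,y\in X$ are joined by a chain in $X$ with $O(|x-y|)$ steps, all taken from the finite set $(X-X)\cap B(0;T)$. Hence $X-X$ is locally finite and generates a finitely generated group, and $N_X$ is finite everywhere.
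\end{Lemma}

\paragraph{Proof.} Cut the segment $[x,y]$ into pieces shorter than $T-2R$, and move each division point to a nearest point of $X$.\eop

\medskip
For the rest of this section assume (\ref{hyp}). We shall use local periods to move the places where another vector fails to be a period. Related arguments for $\ZZ^2$ occur in \cite{EKM,QZ,GHV}.

Put $N=N_X(T)$ and $a=8R\sqrt N$, so that $T\ge7.5a$. Let $P(x;\rho)$ be the set of $p$ with $0<|p|\le a$ such that $f(z\pm p)=f(z)$ for all $z\in B(x;\rho)$. For $x\in\RR^n$ put
$$P(x)=P(x;5a),\qquad Q(x)=P(x;7a).$$
All these sets lie in the finite set $F=(X-X)\cap\bar B(0;a)$. For $|q|\le a$ let $D_q=\{z:f(z+q)\ne f(z)\}$, a locally finite set. The definitions give
\begin{align}
&Q(x)\subset P(y)&&\text{if }|x-y|\le2a,\label{f1}\\
&P(x+p)=P(x)&&\text{if }p\in Q(x),\label{f2}\\
&z+p\in D_q&&\text{if }z\in D_q\cap B(x;4a)\text{ and }p\in P(x).\label{f3}
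\end{align}
For (\ref{f2}), note that $P(x)$ depends only on the values of $f$ in $B(x;6a)$.

Call a set $S=-S\subset F\setminus\{0\}$ {\em thick} if every two-dimensional subspace makes an angle of at most $\pi/6$ with some element of $S$. A thick set spans a space of dimension at least $n-1$.

\begin{Lemma}
For every $x$ the set $Q(x)$, and hence $P(x)$, is thick.
\end{Lemma}

\paragraph{Proof.} Let $W$ be a two-dimensional subspace. In $x+W$ take a square grid centered at $x$, with spacing $4R$ and $\lfloor\sqrt N\rfloor+1$ points on a side. Choose a point of $X$ within $R$ of each grid point. The chosen points lie within $2\sqrt2R\sqrt N+R<a/2$ of $x$, and two of them have the same $T$-type. Their difference is $p=w+e$ with $w\in W$, $|w|\ge4R$ and $|e|\le2R$. So $0<|p|\le a$, and $p$ makes an angle of at most $\pi/6$ with $w$. The $T$-balls about both points contain $B(x;7a)$, so $p\in Q(x)$.\eop

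\begin{Lemma}\label{walk}
Let $S$ be thick.

(i) If $S$ spans a hyperplane $V$, and $v\in V$ has $|v|>a$, then some $p\in S$ satisfies $|v-p|^2\le|v|^2-\frac12|p|^2$.

(ii) If $S$ spans $\RR^n$ and $|v|>5a$, then there is a path $0=z_0,z_1,\dots,z_k$ in $B(0;4a)$, with steps in $S$, such that $|v-z_k|<|v|$.
\end{Lemma}

\paragraph{Proof.} (i) Apply thickness to the plane spanned by $v$ and the normal of $V$. This gives $p\in S$ with $2\,p\cdot v\ge\sqrt3\,|p||v|\ge\sqrt3\,|p|^2$.

(ii) Put $\nu=v/|v|$. If some $p\in S$ has $p\cdot\nu\ge|p|/2$, the single step $p$ will do. Otherwise thickness gives, for each unit vector $u\perp\nu$, an $s\in S$ with $s\cdot u\ge|s|/\sqrt2$. Let $h$ be the orthogonal projection onto $\nu^\perp$, and let $Z$ be the cylinder $|hz|\le3a$. For $z\notin Z$ choose $s$ for $u=-hz/|hz|$. Then whenever $|y-z|\le a$,
\begin{equation}\label{push}
|h(y+s)|^2\le|hy|^2-3\sqrt2\,a|s|+2a|s|+|s|^2\le|hy|^2-\delta,
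\end{equation}
where $\delta=a\min_{p\in S}|p|>0$.

The group generated by $S$ contains a lattice of full rank, which by Minkowski's theorem has infinitely many points in $Z$. So some path with steps in $S$ runs from $0$ to a point $\lambda\in Z$ with $|\lambda\cdot\nu|\ge a$. Let $\mu$ be the largest value of $|hz|^2$ on it. Treat its vertices outside $Z$ one at a time, replacing such a vertex $z$, whose current neighbors are $z^-$ and $z^+$, by the three vertices $z^-+s$, $z+s$, $z^++s$. The steps still lie in $S$, and by (\ref{push}) the largest value is now at most $\max(9a^2,\mu-\delta)$. After finitely many such passes the path lies in $Z$.

Stop the path at the first vertex $z_k$ with $|z_k\cdot\nu|\ge a$, and change its sign if necessary so that $\eta=z_k\cdot\nu\in[a,2a)$. All vertices have norm at most $\sqrt{13}\,a$. Finally
$$|z_k|^2\le9a^2+\eta^2\le10a\eta<2\,z_k\cdot v,$$
so $|v-z_k|<|v|$.\eop

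\paragraph{Proof of Theorem~\ref{main}.}
Call $x\in\RR^n$ {\em singular} if $P(x)$ spans only a hyperplane, which we denote by $V_x$.

Suppose first that no point is singular, and let $q\in Q(0)$. If $D_q$ is non-empty, take $z\in D_q$ nearest to $0$; then $|z|\ge7a$. Lemma~\ref{walk}(ii) with $S=P(z)$ and $v=-z$, together with (\ref{f3}), gives a nearer point $z+z_k$ of $D_q$. So $D_q$ is empty. The thick set $Q(0)$ therefore consists of periods, and we are done.

From now on suppose that singular points exist. For singular $x$ put
$$\Sigma_x=\{y\in x+V_x:P(y)=P(x)\}.$$
If $y\in\Sigma_x$, then $Q(y)$ is a thick subset of $V_x$, and $y+Q(y)\subset\Sigma_x$ by (\ref{f2}). Since $F$ is finite, repeated use of Lemma~\ref{walk}(i) shows that every point of $x+V_x$ is within $a$ of $\Sigma_x$.

If $V_x\ne V_{x'}$, the affine hyperplanes $x+V_x$ and $x'+V_{x'}$ meet. There are then $y\in\Sigma_x$ and $y'\in\Sigma_{x'}$ with $|y-y'|\le2a$. By (\ref{f1}), $Q(y)\subset V_x\cap V_{x'}$, contrary to thickness. So all the $V_x$ equal one hyperplane $V$. Let $\ell(z)$ be the coordinate of $z$ along a unit normal to $V$.

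Let $x$ be singular and $q\in Q(x)$. We claim that $D_q$ misses the slab
$$U_x=\{z:|\ell(z-x)|\le a\}.$$
Each $z\in U_x$ is within $2a$ of some $y\in\Sigma_x$, so $P(z)$ contains the thick subset $Q(y)$ of $V$. By (\ref{f3}) and Lemma~\ref{walk}(i), a point of $D_q\cap U_x$ could be moved parallel to $V$, staying in $D_q$, until it was within $2a$ of $x$. This contradicts $q\in Q(x)$ and proves the claim.

Now take any $z\in\RR^n$. Choose a singular $x$ for which $|\ell(z-x)|$ exceeds its infimum over singular points by less than $a$; say $\ell(z)\ge\ell(x)$. No $y$ with $\ell(x)+a<\ell(y)\le\ell(z)$ is singular, so for such $y$ there is $p\in P(y)$ with $-a\le\ell(p)<0$. For $q\in Q(x)$, finitely many such steps would carry a point of $D_q\cap(z+V)$ into $D_q\cap U_x$. Hence $D_q$ misses $z+V$. Thus $X\cap(z+V)$ is invariant under the group $\La_x$ generated by $Q(x)$.

There are only finitely many groups $\La_x$ with $x$ singular, because $F$ is finite. Each spans $V$ and preserves the non-empty set $X\cap U_x$. So $\La_x+\La_{x'}$ has a translate in $X-X$, and is discrete by Lemma~\ref{flc}. The $\La_x$ are therefore commensurable lattices in $V$. Their intersection has rank $n-1$ and consists of periods of $X$.\eop

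\section{Optimal Growth Rates of Patch-Counts}

In proving Theorem~\ref{asym} we may assume that the conclusions of Lemma~\ref{flc} hold, since otherwise $N_X(T)=\infty$ for $T>2R$. Laurent polynomials act on functions on $\ZZ^s$ as linear combinations of translations. For a function $c$ on $\ZZ^s$ and a finite set $D$, let $N_c(D)$ be the number of restrictions to $D$ of translates of $c$. We use the following results of Kari and Szabados \cite[\S\S2--3]{KS}.

\begin{Proposition}\label{ks}
Let $c:\ZZ^s\to\ZZ$ take finitely many values. If $N_c(D)\le|D|$ for some $D$, then a non-zero complex Laurent polynomial annihilates $c$. If any such polynomial annihilates $c$, then $\De_{v_1}\cdots\De_{v_m}c=0$ for some non-zero, pairwise non-parallel $v_i\in\ZZ^s$.
\end{Proposition}

A {\em derived function} is an integer combination of finitely many translates of $f$. We write $\Per g$ for the group of periods of a derived function $g$, and $\rk g$ for the dimension of its span. Note that $\De_{kv}$ is a multiple of $\De_v$ for $k\in\ZZ$. Also, since bounded polynomial sequences are constant,
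\begin{equation}\label{bdd}
\De_v^mg=0\quad\Longrightarrow\quad\De_vg=0\qquad\text{for bounded }g.
\end{equation}

\begin{Lemma}\label{comm}
If $g$ and $h$ are non-zero derived functions, then $\Per g+\Per h$ is discrete. Hence a period of $g$ lying in the span of $\Per h$ has a non-zero multiple in $\Per h$.
\end{Lemma}

\paragraph{Proof.} A translate of this group lies in $\supp g-\supp h$, which is covered by finitely many translates of $X-X$.\eop

\medskip
Call a non-zero derived function $g$ {\em reducible} if $\De_{v_1}\cdots\De_{v_m}g=0$ for some vectors $v_i$, none of which has a non-zero integer multiple in $\Per g$. Otherwise call it {\em irreducible}.

\begin{Lemma}\label{irr}
A derived function $g$ with $\rk g=n-1$ is irreducible.
\end{Lemma}

\paragraph{Proof.} Suppose not. Put $L=\Per g$ and take a relation with $m$ least. For each $i$ the function $\prod_{j\ne i}\De_{v_j}g$ is non-zero and has periods $L+\ZZ v_i$. By Lemma~\ref{comm} these groups are commensurable lattices of rank $n$. So some non-zero multiple $v$ of $v_1$ is congruent modulo $L$ to a multiple of each $v_i$. Then $\De_v^mg=0$, and (\ref{bdd}) gives $v\in L$, a contradiction.\eop

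\begin{Lemma}\label{alt}
If $\rk X\le n-2$, then either

(a) some irreducible derived function has rank at most $n-2$, or

(b) there are two derived functions of rank $n-1$ whose periods span different hyperplanes.
\end{Lemma}

\paragraph{Proof.} Suppose both fail. For a hyperplane $H$, call a function {\em $H$-periodic} if its periods lying in $H$ span $H$. By Lemma~\ref{comm} and the failure of (b), we can choose $H$ so that every derived function of rank at least $n-1$ is $H$-periodic.

Since $f$ is not $H$-periodic, we may take a derived function $g$ of largest rank that is not $H$-periodic. Put $L=\Per g$. As $\rk g\le n-2$, $g$ is reducible. Applying the factors of its relation one by one, we find a derived function $h$ with periods $L$, and a vector $v$ with no non-zero multiple in $L$, such that $\De_vh$ is $H$-periodic but $h$ is not.

A derived function with periods $L+\ZZ v$ has larger rank than $g$, so it is $H$-periodic. In particular $\De_vh\ne0$. Let $u\in H$ be a period of $\De_vh$. Then $\De_uh$ has periods $L+\ZZ v$, so it is $H$-periodic. By Lemma~\ref{comm} (or trivially, if it is zero) it has a period $ku$ with $k\ge1$. Thus $\De_{ku}^2h=0$, and $ku\in\Per h$ by (\ref{bdd}). Such vectors $u$ span $H$, so $h$ is $H$-periodic, a contradiction.\eop

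\medskip
We next measure how many patterns a derived function has. Let $g$ be derived, with $d=n-\rk g\ge1$. Put $L=\Per g$, let $V$ be its span, and let $\pr$ be the orthogonal projection onto $W=V^\perp$. Fix $t>0$. For $w,w'\in W$ write $w\sim w'$ if there is a vector $p$ with
$$\pr p=w'-w,\qquad g(z+p)=g(z)\ \text{ whenever }|\pr z-w|<t.$$
This is an equivalence relation. Call $w$ {\em active} if $g(z)\neq0$ for some $z$ with $|\pr z-w|<t$. In that case $p\in\supp g-\supp g$, so the class of $w$ is countable. A {\em $t$-cover} for $g$ is a non-negative Borel function $\phi$ on $W$, of bounded support, such that
$$\sum_{w'\sim w}\phi(w')\ge1\qquad\text{for every active }w.$$
Let $\omega_d$ be the volume of the unit ball in $\RR^d$.

\begin{Lemma}\label{cover}
If $g$ is irreducible, every $t$-cover satisfies $\int_W\phi\ge\omega_dt^d$.
\end{Lemma}

\paragraph{Proof.} Suppose that $\int\phi<\omega_dt^d$. Regard $g$ as a function on $\RR^n/L$. Its support generates a finitely generated group $\Ga=\Ga_0\oplus\Ga_1$, where $\Ga_0\cong\ZZ^s$ and $\Ga_1$ is finite. Note that $\pr\Ga_1=0$. For a character $\chi$ of $\Ga_1$ put
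$$g_\chi(z)=\sum_{\tau\in\Ga_1}\overline{\chi(\tau)}\,g(z+\tau).$$
The set $S$ of $z\in\Ga_0$ with $g_\chi(z)\ne0$ and $\pr z$ within $t$ of $\supp\phi$ is finite. So a large enough cube $\Phi\subset\Ga_0$ satisfies
$$\int_W\sum_{z\in S-\Phi}\phi(\pr z+y)\,dy=|S-\Phi|\int\phi<|\Phi|\,\omega_dt^d=\int_W|\Phi_y|\,dy,$$
where $\Phi_y=\{\gamma\in\Phi:|\pr\gamma-y|<t\}$. Fix $y$ with
\begin{equation}\label{few}
\sum_{z\in S-\Phi}\phi(\pr z+y)<|\Phi_y|.
\end{equation}
Consider the following linear equations in $|\Phi_y|$ unknowns $a_\gamma$:
$$E(z):\qquad\sum_{\gamma\in\Phi_y}a_\gamma\,g_\chi(z+\gamma)=0\qquad(z\in\Ga).$$
For $\tau\in\Ga_1$ the equations $E(z)$ and $E(z+\tau)$ are proportional.

Suppose $E(z)$ is non-trivial. Then $w=\pr z+y$ is active. If $w\sim w'$ by means of $p$, then $p\in\Ga$, and $E(z+p)$ is the same equation as $E(z)$. Hence $w'=\pr z'+y$ for some $z'\in\Ga_0$ with $E(z')$ a non-zero multiple of $E(z)$. If $\phi(w')>0$, then $z'\in S-\Phi$. So each proportionality class of non-trivial equations contributes at least $1$ to the left side of (\ref{few}).

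There are thus fewer independent equations than unknowns, and some non-zero element of $\CC[\Ga_0]$ annihilates $g_\chi$. The product of these elements over all $\chi$ is non-zero and annihilates $\sum_\chi g_\chi=|\Ga_1|\,g$. Apply Proposition~\ref{ks} to $g$ on each coset of $\Ga_0$ in $\Ga$, and multiply the resulting operators. This gives $\De_{v_1}\cdots\De_{v_m}g=0$ with all $v_i\in\Ga_0\setminus\{0\}$, so $g$ is reducible.\eop

\medskip
We now construct covers from patches. Let $x_1,\dots,x_N$ represent the $T$-types, where $N=N_X(T)$. Let $c_g$ be the sum of $2R$, the length of the longest translation used in forming $g$, and the covering radius of $L$ in $V$. If $0<t\le T-c_g$ and $x\in X$ has type $i$, the vector $p=x_i-x$ shows that
\begin{equation}\label{type}
\pr x+u\sim\pr x_i+u\qquad(u\in W,\ |u|\le2R).
\end{equation}
Every point of $W$ is within $R$ of $\pr X$. So the indicator functions of the closed $R$-balls in $W$ about the points $\pr x_i$ add up to a $t$-cover. For irreducible $g$, Lemma~\ref{cover} gives
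\begin{equation}\label{crude}
N_X(T)\ge\bigl((T-c_g)/R\bigr)^d\qquad(T>c_g).
\end{equation}
When $d=2$ we gain the factor $\theta$ by adapting the classical triangle count for coverings by discs.

\begin{Lemma}\label{hex}
Let $d=2$ and $t=T-c_g>0$.

(i) If $K=\lfloor T/3R\rfloor-1\ge1$, there is a $t$-cover with $\int\phi\le\pi R^2N(\theta^{-1}+K^{-1})$.

(ii) If $n=2$, there is a $t$-cover with $\int\phi\le\pi R^2N/\theta$ that is a linear combination of indicator functions of polygons.
\end{Lemma}

\paragraph{Proof.} A translate of $X+L$ lies in $\supp f-\supp g$, so $Y=\pr X$ is locally finite. Its covering radius in $W$ is at most $R$. The closed Delaunay cells of $Y$ are therefore convex polygons, inscribed in circles of radius at most $R$, that tile $W$. If a cell $C$ has $k_C$ vertices, and angle $\alpha(C,y)$ at the vertex $y$, put
$$\psi_y(u)=\sum_{C\ni y}\frac{\alpha(C,y)}{(k_C-2)\pi}\,1_C(y+u)\qquad(y\in Y).$$
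Each cell is a union of $k_C-2$ inscribed triangles of area at most $\frac{3\sqrt3}4R^2$, and the angles at $y$ add up to $2\pi$. Hence $\int\psi_y\le\frac{3\sqrt3}2R^2=\pi R^2/\theta$. The function $\psi_y$ vanishes outside $\bar B(0;2R)$ and depends only on $(Y-y)\cap\bar B(0;2R)$.

Call $x\in X$ {\em full} if every point of $Y\cap\bar B(\pr x;2R)$ is the projection of a point of $X\cap B(x;T)$. All full points $x$ of type $i$ give the same function $\psi_{\pr x}$. Call it $\psi^i$, and put $\psi^i=0$ if the type has no full point. Define
$$\phi_i=\psi^i+K^{-1}1_{\bar B(0;R)},\qquad\phi(w)=\sum_i\phi_i(w-\pr x_i).$$
Given $w\in W$, attach to each $x\in X$ the pair $(i,u)$ consisting of its type and $u=w-\pr x$. By (\ref{type}) it suffices to show that $\sum\phi_i(u)\ge1$, the sum being over distinct pairs.

Take a cell containing $w$, and a point of $X$ above each of its vertices. If these points are all full, their pairs contribute at least $1$, since the weights of a cell add up to $1$. When $n=2$ every point is full, so the term in $K^{-1}$ can be omitted. This proves (ii).

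Otherwise one of these points, $x$, is not full. Then there is $y\in Y$ within $2R$ of $\pr x$ such that $Z=X\cap\pr^{-1}(y)$ is at distance at least $T$ from $x$. On the connected set $w+V$ the distance to $Z$ takes a value $\le4R$ and a value $\ge T-2R$. It therefore takes the $K$ values $4R,7R,\dots,(3K+1)R$. Moving to nearest points of $X$, we get $K$ points with $|u|\le R$ whose distances to $Z$ are distinct and less than $T$. Such a distance is determined by the pair $(i,u)$. So there are $K$ distinct pairs, each contributing at least $1/K$.\eop

\paragraph{Proof of Theorem~\ref{asym}.}
It is enough to treat large $T$. If $\rk X=n-1$, then (i) follows from Lemma~\ref{irr} and (\ref{crude}) with $g=f$. It remains to prove (ii), which implies the other cases of (i). We apply Lemma~\ref{alt}.

In case (a), if $d\ge3$ we use (\ref{crude}). If $d=2$, Lemmas~\ref{cover} and \ref{hex} give
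$$N\ge\frac{(T-c_g)^2}{R^2(\theta^{-1}+K^{-1})}=\theta\,\frac{T^2}{R^2}-O(T).$$

In case (b), let $g_1,g_2$ be the two functions, let $\nu_1,\nu_2$ be unit normals to their hyperplanes, and put $t=T-\max(c_{g_1},c_{g_2})$. The coordinates $z\cdot\nu_j$ turn the two equivalence relations into relations $\sim_1,\sim_2$ on $\RR$. The map $\sigma z=(z\cdot\nu_1,z\cdot\nu_2)$ is onto $\RR^2$, and it takes a ball of radius $R$ to an ellipse of area at most $\pi R^2$. Let $\phi$ be the sum of the indicator functions of the $N$ ellipses $\sigma\bar B(x_i;R)$. By (\ref{type}), for every $(s_1,s_2)$ there are $s_j'\sim_js_j$ with $\phi(s_1',s_2')\ge1$.

For each active $s_2$, the function $\sum_{s_2'\sim_2s_2}\phi(\cdot,s_2')$ is therefore a $t$-cover for $g_1$. Its integral is at least $2t$, by Lemmas~\ref{irr} and \ref{cover}. This says that $(2t)^{-1}\int\phi(s,\cdot)\,ds$ is a $t$-cover for $g_2$, so its integral is also at least $2t$. Hence $\pi R^2N\ge\iint\phi\ge4t^2$. This suffices, since $4/\pi>\theta$.\eop

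\section{Patch-Counts in the Plane}

We reduce Theorem~\ref{plane} to a statement about arrays. Call a finite set $D\subset\ZZ^2$ {\em convex} if it contains every lattice point of its convex hull.

\begin{Proposition}\label{nivat}
If $c:\ZZ^2\to\ZZ$ takes finitely many values and $N_c(D)\le|D|$ for some convex $D$, then $c$ has a non-zero period.
\end{Proposition}

This is Nivat's conjecture for convex windows, and we claim no credit for it. As far as we recall, the dimension count in Step~1 below comes from machine-assisted proofs of Nivat's conjecture circulated in 2026. We cannot supply a reference, so we give a complete proof. The half-plane argument is from Boyle and Lind \cite{BL}, and Step~2 follows Cyr and Kra \cite{CK} and Szabados \cite{Sz}. Only Theorem~\ref{plane} depends on this proposition.

\paragraph{Proof.} Take a counterexample $(c,D)$ with $|D|$ least. With the convention $N_c(\emptyset)=1$, every aperiodic integer array $c'$ with finitely many values satisfies
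\begin{equation}\label{min}
N_{c'}(D')\ge|D'|+1\qquad\text{for convex $D'$ with }|D'|<|D|.
\end{equation}

{\em Step 1: $\De_u\De_vc=0$ for two independent vectors $u,v$.}
The closure $\Omega$ of the set of translates of $c$ is infinite and compact. So it contains distinct arrays that agree on arbitrarily large discs about $0$. Translating a nearest disagreement to the origin and taking a limit, we find $x,y\in\Omega$ such that $h=x-y$ is non-zero and vanishes on an open half-plane.

The product $\De_{v_1}\cdots\De_{v_m}$ given by Proposition~\ref{ks} annihilates $h$. If $v_i$ is not parallel to the boundary of the half-plane, $\De_{v_i}$ maps the space of functions vanishing on some translate of the half-plane injectively into itself. So exactly one $v_i$, say $u$, is parallel to the boundary, and $\De_uh=0$. Change the basis of $\ZZ^2$ so that $u=(k,0)$ with $k\ge1$, and let $\xi,\eta$ denote the horizontal and vertical unit shifts.

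Let $\mu(\xi)$ be the monic polynomial of least degree annihilating $h$. It divides $\xi^k-1$ and has integer coefficients and degree $e\ge1$. For each root $\zeta$ of $\mu$, the function $h_\zeta=\bigl(\mu(\xi)/(\xi-\zeta)\bigr)h$ is non-zero, vanishes on the half-plane, and satisfies $\xi h_\zeta=\zeta h_\zeta$. If a Laurent polynomial $G(\xi,\eta)$ annihilates $h$, then $G(\zeta,\eta)h_\zeta=0$. Looking at the extreme non-zero row of $h_\zeta$, we see that $G(\zeta,\eta)=0$. Hence $\mu$ divides $G$.

If the exponents of such a $G$ lie in $D$, those of $G/\mu$ lie in the convex set $D'=D\cap(D-(e,0))$. So the restrictions to $D$ of the translates of $h$ span a space of dimension at least $|D|-|D'|$.

On the other hand, $\mu(\xi)$ maps the $D$-patterns of $c$ onto the $D'$-patterns of $c'=\mu(\xi)c$. Each of the restrictions just mentioned is a difference of two patterns in one fiber of this map, and the differences in a fiber of size $j$ span at most $j-1$ dimensions. Therefore
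$$|D|-|D'|\le N_c(D)-N_{c'}(D'),$$
whence $N_{c'}(D')\le|D'|$. By (\ref{min}), $c'$ has a period $v\ne0$, and so $\De_u\De_vc=0$. By (\ref{bdd}), $v$ is not horizontal. Let $l$ be the absolute value of its second coordinate.

{\em Step 2: a contradiction.}
After a reflection we may assume that the top row $E$ of $D$ has no more points than the bottom row. Put $b=|E|$. By convexity, every row from the bottom to the top contains at least $b-1$ consecutive points of $D$. By (\ref{min}), removing an end point of $E$ from $D$ does not lower the number of patterns. So in a $D$-pattern the value at either end of $E$ is determined by the other values. Also $N_c(D)-N_c(D\setminus E)\le b-1$.

Let $\Omega_v$ be the closure of the set of translates of $c$ by multiples of $v$. It is infinite, and $\De_ux=\De_uc$ for every $x\in\Omega_v$. So differences of its elements have period $u$. For each $J$ it follows that $\Omega_v$ has a finite number $A$ of restrictions to a strip of $J$ rows starting at a height divisible by $l$, and $A$ is the same for all such strips. Take $A+1$ distinct elements, and a strip lying below a disagreement of each pair. Two of them agree on the strip and differ above it. Translating by multiples of $v$ and letting $J\to\infty$, we obtain $x,y\in\Omega_v$ that differ in some row $j_0$ and agree in all lower rows.

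Slide $D$ horizontally with $E$ in row $j_0$. If $x$ and $y$ agreed on $E$ in one position, the end point rule would make them agree on the whole row. So every pattern of $x$ seen in $D\setminus E$ has at least two extensions to $D$, and at most $b-1$ such patterns occur. In particular $b\ge2$. Record, in each position, the values of $x$ at the left ends of the rows of $D\setminus E$. The resulting two-sided sequence has at most $b-1$ words of length $b-1$, so it is periodic by the Morse--Hedlund theorem \cite{MH}. Thus the rows of $x$ swept by $D\setminus E$ have a common period $p$.

In row $j_0$, the position modulo $p$ and $b-1$ consecutive values determine the next value. A two-sided orbit of a map on a finite set is periodic, so this row is periodic. By induction all higher rows are periodic. Hence, for some $q\ge1$, the function $\De_{qu}x=\De_{qu}c$ vanishes on $l$ consecutive rows. It has period $v$, so it vanishes everywhere, and $qu$ is a period of $c$.\eop

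\paragraph{Proof of Theorem~\ref{plane}.}
Suppose that $X$ is aperiodic, with $0\in X$. We first deform $X$ into a subset of a lattice, as Sadun and Williams \cite{SW} do for tilings. By Lemma~\ref{flc}, $X$ generates a free abelian group of finite rank. Moving its basis vectors to nearby rational points gives, for any $\eps>0$, a homomorphism $\sigma$ into $\QQ^2$ with
$$|\sigma(x-y)-(x-y)|\le\eps|x-y|\qquad(x,y\in X).$$
By Kirszbraun's theorem the map $x\mapsto\sigma x-x$ extends from $X$ to an $\eps$-Lipschitz map of the plane. So for $\eps<1$ the map $\sigma|_X$ extends to a $(1+\eps)$-Lipschitz surjection. Thus $X'=\sigma X$ is a Delone set with covering radius at most $(1+\eps)R$, and $N_{X'}((1-\eps)T)\le N_X(T)$.

For small $\eps$, $\sigma$ is injective on $(X-X)\cap B(0;3T)$. Given a period $p$ of $X'$, define a bijection $x\mapsto x^*$ of $X$ by $\sigma x^*=\sigma x+p$. If $|x-y|<T$, then $|x^*-y^*|<3T$, and so $x^*-y^*=x-y$. By Lemma~\ref{flc}, $x^*-x$ is constant. It is a period of $X$, so $p=0$. Hence $X'$ is also a counterexample for small $\eps$, and after scaling we may assume that $X\subset\ZZ^2$.

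Take $g=f$, so that $c_g=2R$, and put $t=T-2R$. By (\ref{hyp2}), the $t$-cover of Lemma~\ref{hex}(ii) has $\int\phi<\pi t^2$. Regard $f$ as an array on $\La=k^{-1}\ZZ^2$, and let $D=\La\cap B(0;t)$. The class of an active point of $\La$ lies in $\La$, and equivalent points carry the same $D$-pattern. Therefore
$$N_f(D)\le1+\sum_{w\in\La}\phi(w)=k^2\int\phi+o(k^2),$$
while $|D|=\pi t^2k^2+o(k^2)$. For large $k$, Proposition~\ref{nivat} gives a non-zero period of $X$, a contradiction.\eop

\section{Linear Repetitivity and Periods}

Put $M=M_X(T)$, and let $\Sigma$ be the set of points of one fixed $T$-type. Its covering radius is at most $M$. The next lemma is a precise form of the familiar repulsion between copies of a patch; cf.\ \cite{LP,Le}. The gain over \cite{LP} comes from using the recurrence of every type.

\begin{Lemma}\label{ret}
If $M<T$, every $p\in\Sigma-\Sigma$ with $|p|<T$ is a period of $X$.
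\end{Lemma}

\paragraph{Proof.} Let $y,y+p\in\Sigma$ and $x\in X$. Some $x'\in\bar B(y;M)\subset B(y;T)$ has the same type as $x$. Since $y$ and $y+p$ have the same type, $x'+p\in X$. Since $|p|<T$, it follows that $x+p\in X$. The same applies to $-p$.\eop

\paragraph{Proof of Theorem~\ref{rep}.}
In all three cases $M<T$. In (iii) the packing radius of $\Sigma$ is at most $M/\kappa(n)<T/2$, so Lemma~\ref{ret} gives a non-zero period.

For (i) and (ii), suppose that the periods of $X$ lie in a subspace $V$ of codimension $d\ge1$, and let $\pr$ be the projection onto $W=V^\perp$. By Lemma~\ref{ret}, points of $\Sigma$ with different projections are at least $T$ apart. Take a closed cube in $W$ of side greater than $2M$. For $y\in\pr\Sigma$ let $U_y$ be the part of it covered by the balls $\bar B(x;M)$ with $x\in\Sigma$ and $\pr x=y$. The non-empty sets $U_y$ form a finite closed cover of the cube, and none meets two opposite faces. By Lebesgue's covering theorem some point $w$ lies in $d+1$ of them. So $\bar B(w;M)$ contains points $x_0,\dots,x_d$ at mutual distances at least $T$, and
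$$\frac{d(d+1)}2\,T^2\le\sum_{i<j}|x_i-x_j|^2\le(d+1)\sum_i|x_i-w|^2\le(d+1)^2M^2.$$
For $d=1$ this gives $M\ge T/2$, and for $d=2$ it gives $M\ge T/\sqrt3$. Optimality is shown in Theorem~\ref{ex1}(ii), with $d=1,2,n$.\eop

\section{Sets with Few Periods and Low Complexity}

The first examples show that our constants are optimal. Part (ii) combines two constructions of \cite[\S6]{LP}.

\begin{Theorem}\label{ex1}
Let $\eps>0$.

(i) For $n\ge2$ there is a Delone set $X\subset\RR^n$ with $\rk X=n-2$ and $N_X(T)<(\theta+\eps)T^2/R^2$ for all large $T$.

(ii) For $1\le d\le n$ there is a Delone set $X\subset\RR^n$ with $\rk X=n-d$ and $M_X(T)<(\frac12\kappa(d)+\eps)T$ for some $T$.
\end{Theorem}

\paragraph{Proof.} We take $X=Y\times\eta\ZZ^{n-d}$, with $Y\subset\RR^d$ aperiodic and $\eta$ small. Then $\rk X=n-d$, $N_X=N_Y$, and $R_X\to R_Y$ as $\eta\to0$.

(i) Let $d=2$, and let $Y$ be a hexagonal lattice with one deep hole $z$ adjoined. The lattice has density $\theta/(\pi R_Y^2)$, and all its points outside $B(z;T)$ have the same type. So $N_Y(T)\le\theta T^2/R_Y^2+O(T)$.

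(ii) Take $Y$ with $R_Y/r_Y$ close to $\kappa(d)$, made aperiodic by a small generic displacement of one point. For $T=2r_Y$ there is only one type, so $M_X(T)=R_X$.\eop

\medskip
The last example is a layered construction in the spirit of Cassaigne's \cite{Ca}. It shows directly that the Period Conjecture fails for $j\le n-2$. With Theorem~\ref{main}, it shows that the least growth order of $N_X(T)$ for aperiodic sets is exactly $T^2$ in every dimension $n\ge2$.

\begin{Theorem}\label{ex2}
For every $n\ge2$ there is an aperiodic Delone set in $\RR^n$ with $N_X(T)=O(T^2)$ as $T\to\infty$.
\end{Theorem}

\paragraph{Proof.} Let $i(1),i(2),\dots$ run cyclically through $1,\dots,n-1$, and put
$$S=\bigcup_{k\ge1}\{x\in\ZZ^n:x_n=2^{nk},\ 2^k\mid x_{i(k)}\},\qquad X=\ZZ^n\cup\bigl(S+(\tfrac13,0,\dots,0)\bigr).$$
In the half-space $x_n<0$ the set $X$ coincides with $\ZZ^n$. So a period $p$ of $X$ lies in $\ZZ^n$ and preserves $S$. Since $S$ has a lowest layer, $p_n=0$. Then $2^k\mid p_{i(k)}$ for all $k$, so $p=0$.

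It remains to show that $S$ has $O(m^2)$ patterns on lattice cubes with $m$ points on a side. A cube that meets none of the hyperplanes $x_n=2^{nk}$ has the empty pattern.

If a cube meets exactly one, its pattern is determined by the relative height of that hyperplane, the index $i(k)$, and the trace of $2^k\ZZ$ on $m$ consecutive integers. There are fewer than $2m$ traces with $2^k\le m$, and at most $m+1$ others. This gives $O(m^2)$ patterns.

If a cube meets two or more, they all have height less than $2m$, so there are at most $3m$ choices for the height of the cube. Let $K$ be largest with $2^{nK}<2m$. The other coordinates of the cube matter only modulo $2^K$, which leaves $2^{(n-1)K}<2m$ choices. This again gives $O(m^2)$ patterns.\eop

\medskip
For $n\ge3$ we have obtained the constant $\theta$ only with an error term that depends on $X$. The following remains unanswered.

\medskip\noindent{\em Question. For $n\ge3$, is there a constant $C_n$ such that $N_X(T)<\theta(T/R-C_n)^2$ for one $T>C_nR$ forces $n-1$ independent periods?}

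\end{document}
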